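\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\tW}{\widetilde{\mathcal W}_0}
\newcommand{\LDP}{\textsc{ldp}}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\epsilon}{\varepsilon}

\title[Large deviations in uniform random graphs by counting]
{A short counting proof of the large deviation principle
for the uniform random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

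\begin{document}

\begin{abstract}
Dembo and Lubetzky (2018) obtained the large deviation principle (\LDP) for the
uniform random graph $\cG(n,m)$ by transferring to it the \LDP\ of Chatterjee
and Varadhan (2011) for the binomial random graph $\cG(n,p)$. We give a short
direct proof that uses no earlier \LDP. Both bounds come from subadditivity of
entropy and one application of Hoeffding's inequality, and the only result we
import from graph limit theory is the compactness of the space of graphons.
The \LDP\ for $\cG(n,p)$ follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider simple graphs on the vertex set $[n]=\{1,\ldots,n\}$, with $n\geq2$.
Write $N=\binom n2$, and let $e(G)$ be the number of edges of $G$. The
\emph{uniform} random graph $\cG(n,m)$ gives equal mass to the $\binom Nm$
graphs with $e(G)=m$. In the \emph{binomial} random graph $\cG(n,p)$, the $N$
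edge indicators are independent Bernoulli($p$) variables.

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The
graphon $W_G$ of a graph $G$ is the indicator of the set of $(x,y)$ for which
$\lceil nx\rceil$ and $\lceil ny\rceil$ are adjacent, so that
$\|W_G\|_1=2e(G)/n^2$. The cut-norm and the cut-distance are
\[
\|f\|_\square:=\sup_{S,T\subset[0,1]}\Big|\int_{S\times T}f(x,y)\,dxdy\Big|\,,
\qquad
\delta_\square(W,W'):=\inf_\sigma\|W^\sigma-W'\|_\square\,,
\]
where $\sigma$ runs over the measure-preserving bijections of $[0,1]$ and
$W^\sigma(x,y)=W(\sigma(x),\sigma(y))$. Directly from these definitions, any two
graphons satisfy
\begin{equation}\label{eq:norms}
\big|\|W\|_1-\|W'\|_1\big|\leq\delta_\square(W,W')
\leq\|W-W'\|_\square\leq\|W-W'\|_1\,.
\end{equation}
Identifying graphons at distance zero gives a metric space
$(\tW,\delta_\square)$, which is compact by a theorem of Lov\'asz and
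Szegedy~\cite[Thm.~5.1]{LS07}. By~\eqref{eq:norms}, the set
$\tW^{(p)}:=\{W\in\tW:\|W\|_1=p\}$ is closed.

For $x\in[0,1]$ and $0<p<1$, with $0\log0=0$, put
\[
h(x):=-\frac x2\log x-\frac{1-x}2\log(1-x)\,,\qquad
I_p(x):=\frac x2\log\frac xp+\frac{1-x}2\log\frac{1-x}{1-p}\,.
\]
For a graphon $W$, let $h(W)$ and $I_p(W)$ be the integrals of $h(W(x,y))$ and
$I_p(W(x,y))$ over $[0,1]^2$. The two are related by
\begin{equation}\label{eq:I-h}
I_p(W)=-h(W)-\ell_p(\|W\|_1)\,,\qquad
\ell_p(q):=\frac q2\log p+\frac{1-q}2\log(1-p)\,.
\end{equation}
In particular, $I_p(W)=h(p)-h(W)$ when $\|W\|_1=p$.

Chatterjee and Varadhan~\cite{CV11} established the large deviation principle
(\LDP) for $\cG(n,p)$ in $\tW$, with rate function $I_p$. Starting from that
result, Dembo and Lubetzky proved the following theorem, and applied it to the
tails of subgraph counts. (See~\cite{DS22} for a later analog with prescribed
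degrees.) The purpose of this note is to prove it directly.

\begin{theorem}[{\cite[Thm.~1.1]{DL18}}]\label{thm:ldp}
Let $0<p<1$, and let $G_n\sim\cG(n,m_n)$ where $m_n/\binom n2\to p$. Set
$J_p=I_p$ on $\tW^{(p)}$ and $J_p=\infty$ elsewhere in $\tW$. Then $J_p$ has
compact level sets, and for all closed $F\subset\tW$ and open $U\subset\tW$,
\begin{align*}
\limsup_{n\to\infty}n^{-2}\log\P(W_{G_n}\in F)&\leq-\inf_{W\in F}J_p(W)\,,\\
\liminf_{n\to\infty}n^{-2}\log\P(W_{G_n}\in U)&\geq-\inf_{W\in U}J_p(W)\,.
\end{align*}
\end{theorem}

We argue by counting graphs. Summing the counts over the number of edges
recovers the result that was the starting point of~\cite{DL18}.

\begin{corollary}[{\cite[Thm.~2.3]{CV11}}]\label{cor:gnp}
For $0<p<1$, the conclusions of Theorem~\ref{thm:ldp} hold for
$G_n\sim\cG(n,p)$, with $I_p$ in place of $J_p$.
\end{corollary}

\begin{remark}\label{rem:compare}
The proof in~\cite{DL18} has three layers. The first is the \LDP\
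of~\cite{CV11}, proved by means of Szemer\'edi's regularity lemma, an \LDP\ in
the weak topology and a change of measure. The second is an abstract
conditional \LDP, built on the exponential approximations
of~\cite[Thm.~4.2.16]{DZ}. The third is a coupling of $\cG(n,m_n)$ with a
conditioned $\cG(n,p)$, analyzed through subgraph densities
and~\cite[Thm.~2.7(b)]{BCLSV08}. We need none of these results. Beyond textbook
facts we use only the compactness of $\tW$. (The regularity method does enter
the usual proof of compactness. Some such input is unavoidable: $J_p$ is bounded
on $\tW^{(p)}$, so Theorem~\ref{thm:ldp} itself asserts that $\tW^{(p)}$ is
compact.)
\end{remark}

\begin{remark}\label{rem:credit}
Several ingredients are borrowed. The random graph $X_n$ in our lower bound, and
its concentration in cut-norm, are as in~\cite{CV11}, where the semicontinuity
of the entropy also appears. Correcting the number of edges by additions and
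deletions is the idea behind the coupling in~\cite{DL18}. The counting
bound~\eqref{eq:count-upper} is a case of a theorem of Hatami, Janson and
Szegedy~\cite[Thm.~1.1]{HJS18}, which we prove here along the way. Covering by
convex sets, and decomposing by entropy into nearly independent pieces, were used
for large deviations of random graphs by Cook and Dembo~\cite{CD20} and by Kozma
and Samotij~\cite{KS23}, respectively. Classifying graphs by a small
``fingerprint'' goes back to Kleitman and Winston~\cite{KW82}, and approximating
cuts by sampling edges to Karger~\cite{Kar99}. Finally,
Proposition~\ref{prop:count}(b) is a form of the Fano (or rate-distortion)
inequality; see~\cite{CT06}. Our contribution is to assemble these into a proof
that needs only Lemma~\ref{lem:basic} below.
\end{remark}

There are two things to overcome. For the upper bound, one must split all graphs
into $e^{o(n^2)}$ classes of small cut-diameter. We do so by recording a sparse
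sample of the edges, so the concentration estimate that is needed anyway for the
lower bound also does the job of the regularity lemma. For the lower bound, one
must produce graphs with exactly $m_n$ edges. We do so by moving a random graph
with independent edges to the nearest admissible graph, which costs $o(n^2)$ in
entropy. Section~\ref{sec:count} carries out both steps for an arbitrary set of
graphs (Proposition~\ref{prop:count}). We then pass to the limit
in~\S\ref{subsec:thm} to get Theorem~\ref{thm:ldp}, and deduce
Corollary~\ref{cor:gnp} in~\S\ref{subsec:cor}.

\section{Counting by entropy}\label{sec:count}

Let $\Ent(X)=-\sum_x\P(X=x)\log\P(X=x)$ be the Shannon entropy of a random
variable $X$ with finitely many values. Recall (see~\cite[Ch.~2]{CT06}) that
$\Ent(X)$ is at most the logarithm of the number of values, with equality when
$X$ is uniform. Recall also that if $X$ is determined by $(Y_1,\ldots,Y_k)$ then
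$\Ent(X)\leq\sum_i\Ent(Y_i)$, with equality when $X=(Y_1,\ldots,Y_k)$ has
independent coordinates.

\begin{lemma}\label{lem:basic}
Every random graph $X$ on $[n]$ satisfies
\begin{equation}\label{eq:entropy}
\Ent(X)\leq n^2h(\E W_X)\,.
\end{equation}
If the edges of $X$ are independent, then equality holds in~\eqref{eq:entropy},
and
\begin{equation}\label{eq:conc}
\P\big(\|W_X-\E W_X\|_\square>2n^{-1/2}\big)\leq e^{-n}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_{ij}$ be the indicator of the edge $ij$, with mean $q_{ij}$. The
entropies of the $\xi_{ij}$ add up to $\sum_{i<j}2h(q_{ij})=n^2h(\E W_X)$, which
gives~\eqref{eq:entropy} and the case of equality.

The integral of $W_X-\E W_X$ over $S\times T$ is bilinear in the measures of the
intersections of $S$ and $T$ with the intervals $(\frac{i-1}n,\frac in]$. The
cut-norm is therefore attained at one of the $4^n$ pairs $(S,T)$ of unions of
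these intervals. For each such pair, the integral equals
$n^{-2}\sum_{i<j}c_{ij}(\xi_{ij}-q_{ij})$ with constants $c_{ij}\in\{0,1,2\}$.
By Hoeffding's inequality~\cite[Thm.~2]{Hoe63}, a sum of $N$ independent
variables in $[0,2]$ deviates from its mean by more than $t$ with probability at
most $2e^{-t^2/(2N)}\leq2e^{-t^2/n^2}$. Taking $t=2n^{3/2}$ bounds the
probability in~\eqref{eq:conc} by $4^n\cdot2e^{-4n}\leq e^{-n}$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\cA$ be a nonempty set of graphs on $[n]$.
\begin{enumerate}[\upshape(a)]
\item There are a graph $G\in\cA$ and a graphon $V$ such that
\[
\|V-W_G\|_\square\leq4n^{-1/4}\qquad\text{and}\qquad
\log|\cA|\leq n^2h(V)+4n^{7/4}\log n\,.
\]
\item If $X$ is a random graph on $[n]$ with independent edges, then
\[
\log|\cA|\geq n^2h(\E W_X)-n^2h(\rho)\,,\qquad\text{where}\quad
\rho:=\E\min_{G\in\cA}\|W_X-W_G\|_1\,.
\]
\end{enumerate}
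\end{proposition}

\begin{proof}
(a). Put $\theta=n^{-1/4}$. Keeping each edge of a graph $G\in\cA$ independently
with probability $\theta$ gives a random graph whose graphon has mean
$\theta W_G$. By~\eqref{eq:conc}, we can thus fix a graph $Z(G)$ with
\begin{equation}\label{eq:sample}
\|W_{Z(G)}-\theta W_G\|_\square\leq2\theta^2\,.
\end{equation}
Then $\|W_{Z(G)}\|_1\leq3\theta$, so $Z(G)$ has at most $2n^{7/4}$ edges. There
are at most $n^{2k}$ graphs with at most $k$ edges (list $k$ pairs of vertices,
padding with loops). Hence $Z$ is constant on some $\cC\subset\cA$ with
\[
\log|\cC|\geq\log|\cA|-4n^{7/4}\log n\,.
\]
By~\eqref{eq:sample}, $\|W_{G'}-W_G\|_\square\leq4\theta$ for all $G,G'\in\cC$.
Let $X$ be uniform on $\cC$ and let $V=\E W_X$. Averaging over $G'$ gives
$\|V-W_G\|_\square\leq4\theta$ for any $G\in\cC$, while~\eqref{eq:entropy} gives
$\log|\cC|=\Ent(X)\leq n^2h(V)$.

\smallskip\noindent
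(b). Let $Y\in\cA$ attain the minimum, with ties broken by a fixed rule, and let
$D$ be the symmetric difference of the graphs $X$ and $Y$. Then
$W_D=|W_X-W_Y|$, so $\|\E W_D\|_1=\rho$, and $h(\E W_D)\leq h(\rho)$ by the
concavity of $h$. Since $Y$ and $D$ determine $X$, Lemma~\ref{lem:basic} yields
\[
n^2h(\E W_X)=\Ent(X)\leq\Ent(Y)+\Ent(D)\leq\log|\cA|+n^2h(\rho)\,.\qedhere
\]
\end{proof}

\section{LDP for the uniform random graph}\label{sec:ldp}

\subsection{Proof of Theorem~\ref{thm:ldp}}\label{subsec:thm}

Let $P_kW$ be obtained by averaging $W$ over each square of the $k\times k$
grid. Then $P_kW\to W$ in $L^1$, since this is clear for continuous $W$ and
$P_k$ is a contraction of $L^1$. Also, $W\mapsto h(W)$ is $L^1$-continuous, by
bounded convergence. These two facts give the semicontinuity
\begin{equation}\label{eq:usc}
\delta_\square(W_j,W)\to0\quad\Longrightarrow\quad
\limsup_{j\to\infty}h(W_j)\leq h(W)\,.
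\end{equation}
Indeed, as $h(W_j^\sigma)=h(W_j)$, we may assume that $\|W_j-W\|_\square\to0$.
For fixed $k$, concavity then gives $h(W_j)\leq h(P_kW_j)\to h(P_kW)$, and we
let $k\to\infty$. By~\eqref{eq:usc}, $h$ is well defined and upper
semicontinuous on $\tW$. Since $J_p=h(p)-h$ on the compact set $\tW^{(p)}$, the
level sets of $J_p$ are compact.

For $B\subset\tW$, let $\cA_n(B)$ be the set of graphs $G$ on $[n]$ with
$e(G)=m_n$ and $W_G\in B$. Then $\P(W_{G_n}\in B)=|\cA_n(B)|/\binom N{m_n}$, and
$n^{-2}\log\binom N{m_n}\to h(p)$ by Stirling's formula. It therefore remains to
show that, for closed $F$ and open $U$,
\begin{align}
\limsup_{n\to\infty}n^{-2}\log|\cA_n(F)|
&\leq\sup\big\{h(W):W\in F\cap\tW^{(p)}\big\}\,,\label{eq:count-upper}\\
\liminf_{n\to\infty}n^{-2}\log|\cA_n(U)|
&\geq\sup\big\{h(W):W\in U\cap\tW^{(p)}\big\}\,,\label{eq:count-lower}
\end{align}
where $\sup\emptyset=-\infty$. We prove this whenever $0\leq m_n\leq N$ and
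$m_n/N\to p\in[0,1]$.

\medskip\noindent
\emph{Upper bound.} Pass to a subsequence along which the $\limsup$
in~\eqref{eq:count-upper} is a limit. We may assume that the sets $\cA_n(F)$ are
nonempty along it, as otherwise the limit is $-\infty$.
Proposition~\ref{prop:count}(a) provides $H_n\in\cA_n(F)$ and graphons $V_n$
with
\[
\|V_n-W_{H_n}\|_\square\to0\qquad\text{and}\qquad
n^{-2}\log|\cA_n(F)|\leq h(V_n)+o(1)\,.
\]
By compactness, along a further subsequence $W_{H_n}$ converges to some
$W\in F$, and $\|W\|_1=\lim2m_n/n^2=p$ by~\eqref{eq:norms}. The graphons $V_n$
have the same limit, so $\limsup h(V_n)\leq h(W)$ by~\eqref{eq:usc}. This
proves~\eqref{eq:count-upper}.

\medskip\noindent
\emph{Lower bound.} Fix a graphon $W$ representing a point of $U\cap\tW^{(p)}$.
Let $X_n$ have independent edges, the probability of $ij$ being the value of
$P_nW$ on the $(i,j)$-th square. Then $V_n:=\E W_{X_n}$ agrees with $P_nW$ off
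the diagonal squares, whose total area is $1/n$. So $V_n\to W$ in $L^1$, and
\[
\epsilon_n:=2n^{-1/2}+\|V_n-W\|_1+|p-2m_n/n^2|\longrightarrow0\,.
\]
By~\eqref{eq:conc} and~\eqref{eq:norms}, with probability at least $1-e^{-n}$,
\[
\|W_{X_n}-W\|_\square\leq\epsilon_n\qquad\text{and}\qquad
2|e(X_n)-m_n|/n^2\leq\epsilon_n\,.
\]
On this event, adding or deleting $|e(X_n)-m_n|$ edges turns $X_n$ into a graph
$G$ with $m_n$ edges and $\|W_{X_n}-W_G\|_1\leq\epsilon_n$. Thus
$\delta_\square(W_G,W)\leq2\epsilon_n$, and since $U$ is open, $G\in\cA_n(U)$
once $n$ is large. Proposition~\ref{prop:count}(b) then applies to $\cA_n(U)$
and $X_n$ with $\rho=\rho_n\leq\epsilon_n+e^{-n}$, and gives
\[
n^{-2}\log|\cA_n(U)|\geq h(V_n)-h(\rho_n)\longrightarrow h(W)\,.
\]
This proves~\eqref{eq:count-lower}, and with it the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:gnp}}\label{subsec:cor}

The level sets of $I_p$ are compact by~\eqref{eq:I-h} and~\eqref{eq:usc}. If
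$G_n\sim\cG(n,p)$ and $m_n/N\to q\in[0,1]$, then each graph with $m_n$ edges has
probability $p^{m_n}(1-p)^{N-m_n}$, so that
\begin{equation}\label{eq:slice}
\P\big(W_{G_n}\in B,\ e(G_n)=m_n\big)
=|\cA_n(B)|\,e^{n^2(\ell_p(q)+o(1))}\,.
\end{equation}
Given an open set $U$ and $W\in U$, take $q=\|W\|_1$ and
$m_n=\lfloor qN\rfloor$. By~\eqref{eq:slice} and~\eqref{eq:count-lower} at
density $q$, we have
$\liminf n^{-2}\log\P(W_{G_n}\in U)\geq h(W)+\ell_p(q)=-I_p(W)$.

Given a closed set $F$, choose $m_n$ to maximize the left side
of~\eqref{eq:slice} for $B=F$. That side is then at least
$\P(W_{G_n}\in F)/(N+1)$. Pass to a subsequence that realizes
$\limsup n^{-2}\log\P(W_{G_n}\in F)$ and along which $m_n/N$ converges, say
to~$q$. The proof of~\eqref{eq:count-upper} applies along this subsequence, and
bounds the $\limsup$ by
\[
\sup\big\{h(W)+\ell_p(q):W\in F\cap\tW^{(q)}\big\}\leq-\inf_{W\in F}I_p(W)\,,
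\]
as required.\qed

\end{document}
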